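# A Sharp Chebyshev Inequality for Laws with Completely Monotone Jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normal variable lies within one standard deviation of its mean with probability $0.6827\ldots$. Sun, Hu and Sun asked which infinitely divisible laws do at least as well. They verified several classical families one at a time, and left the $F$-distribution open. We prove the inequality for every finite-variance infinitely divisible law whose Lévy density is completely monotone on each half-line, and we prove it for each tail separately. This class contains all of those families, all quadratic polynomials in Gaussian variables, and all linear combinations of independent such variables. The result is one case of a sharp one-sided Chebyshev inequality: at every threshold, the largest tail in the class belongs to a normal law or to a Poisson sum of exponentials with a common scale. We also obtain the best Chebyshev constant $2e^{-2}$ and the best bound $\sigma\sqrt{(\log 2)/2}$ on the distance from median to mean. The Dickman law shows that self-decomposability cannot replace complete monotonicity.

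## 1. Introduction

Two families of laws on the line appear in this paper. The first is large, and consists of the laws with *completely monotone jumps*. Recall that a smooth function $f$ on $(0,\infty)$ is *completely monotone* (CM) if $(-1)^jf^{(j)}\ge0$ for all $j\ge0$.

**Definition 1.1.** We write $X\in\mathcal B$ if $X$ is infinitely divisible with finite variance, and its Lévy measure has a density $n$ such that $y\mapsto n(y)$ and $y\mapsto n(-y)$ are CM on $(0,\infty)$. A Gaussian component is allowed. We write $\mathcal B_+$ for the subclass without negative jumps, and $\mathcal B_-$ for the subclass without positive jumps.

The second family has a single parameter.

**Definition 1.2.** For $b\ne0$, the standardized *Poisson–exponential* variable is
$$Y_b=b\Big(\sum_{j=1}^{N}\eta_j-\lambda\Big),\qquad \lambda=\frac1{2b^2},$$
where $N$ is Poisson with mean $\lambda$, the $\eta_j$ are standard exponential, and all are independent. We let $Y_0=Z$ be standard normal.

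Each $Y_b$ lies in $\mathcal B$ and has mean $0$ and variance $1$. Throughout, $\mu$ and $\sigma$ denote the mean and standard deviation of $X$, $\Phi$ is the normal distribution function, and $\bar\Phi=1-\Phi$.

Sun, Hu and Sun [19, 20, 21] raised the question of which infinitely divisible laws satisfy the *one-sigma rule*
$$\mathbb P(|X-\mu|\le\sigma)\ \ge\ \mathbb P(|Z|\le1)=0.6826\ldots \tag{1.1}$$
Some restriction is needed. The Poisson law of mean $3$ gives $0.616\ldots$, so its small Gaussian perturbations also violate (1.1). On the other hand, (1.1) has been established for one classical continuous family after another, each by a separate computation.

We prove (1.1) on all of $\mathcal B$ by solving a more general extremal problem. For every non-constant $X\in\mathcal B$ and every $x>0$, we show that
$$\mathbb P(X\ge\mu+x\sigma)\ \le\ \max_{b\in\mathbb R}\,\mathbb P(Y_b\ge x). \tag{1.2}$$
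The best $b$ is negative for $x<1$ and positive for $x>1$. At $x=1$ it is zero, so each of the two tails in (1.1) is at most the normal tail.

The difficulty is that $\mathcal B$ is not convex. A tail probability depends nonlinearly on the Lévy measure, so the usual reduction to extreme points does not apply. Our proof uses the fact that a convolution of two distinct exponential laws is a linear combination of them. As a result, the second variation of a tail probability is determined by its first variation. At a maximizer, the first-order conditions therefore give the Hessian explicitly, and it has a positive direction whenever the law has two components.

Section 2 reviews earlier work, and Section 3 sets up a spectral representation of $\mathcal B$. The main results are stated in Section 4. We prove (1.2) in Section 5 and evaluate its right-hand side in Section 6. Section 7 applies the results to classical distributions, Gaussian quadratic polynomials and RC trees.

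**Note on two-sided bounds.** Inequality (1.2) is sharp at every $x$. Adding the bounds for the two tails gives a sharp result at $x=1$, where one law maximizes both. We do not determine the best two-sided bound at other thresholds.

## 2. Prior Work

### 2.1. The One-Sigma Rule

Sun, Hu and Sun proved (1.1) for gamma laws in [19]. In [20], they treated the Laplace, Gumbel, logistic, Pareto, infinitely divisible Weibull, log-normal, Student and inverse Gaussian laws. In [21], they posed it for the $F$-distribution with $(d_1,d_2)$ degrees of freedom, $d_2\ge5$, and proved it for $d_1\le4$. These are the closest results to ours. Their proofs use explicit distribution functions, and do not cover sums of variables from different families.

### 2.2. Chebyshev-Type Inequalities

For arbitrary laws, the sharp bound in (1.2) is Cantelli's $1/(1+x^2)$. For unimodal laws, it improves to $1/3$ at $x=1$ and to $4/(9+9x^2)$ for large $x$ [12], and a median lies within $\sigma\sqrt{3/5}$ of the mean [4]. Bounds of this kind come from linear moment problems over convex sets of laws [10, 14]. Laws in $\mathcal B$ need not be unimodal: when $\lambda>2$, the law of $Y_b$ has an atom and a separate mode.

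### 2.3. Weighted Sums of Gamma Variables

Bock, Diaconis, Huffer and Perlman [5] compared the tails of weighted gamma sums with a fixed mean. Székely and Bakirov [22] found the extremal probabilities for nonnegative Gaussian quadratic forms with a fixed mean. Hallman [9] obtained comparisons at fixed variance, far enough into the tail.

From this literature we take the device of expressing variations of a tail probability by adding independent exponential variables. Those arguments vary the weights and then locate modes or inflection points of a density. We vary jump intensities, and need no information on the shape of the density.

### 2.4. Completely Monotone Jumps

The class $\mathcal B$ is the finite-variance part of the Goldie–Steutel–Bondesson class [3, 6]. The corresponding Lévy processes have a well-developed fluctuation theory [11, 15]. A nonnegative infinitely divisible variable has completely monotone jumps exactly when its Laplace exponent is a *complete Bernstein function* [16].

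## 3. Preliminaries

For $b\ne0$, let $\mathsf e_b$ be the law of $b\eta$, with $\eta$ standard exponential. Its Fourier transform is $(1-ib\theta)^{-1}$. We write $\|\cdot\|$ for the total variation norm.

**Lemma 3.1 (Spectral representation).** *A variable $X$ lies in $\mathcal B$ if and only if*
$$\log\mathbb E e^{i\theta X}=i\mu\theta-\frac{\theta^2}{2}\int\frac{d\rho(b)}{1-ib\theta} \tag{3.1}$$
*for a finite nonnegative measure $\rho$ on $\mathbb R$. In this case $\sigma^2=\|\rho\|$, the Gaussian component has variance $\rho(\{0\})$, and the Lévy measure is*
$$\int\mathsf e_b\,d\Lambda(b),\qquad d\Lambda(b)=\frac{d\rho(b)}{2b^2}\quad\text{on }\mathbb R\setminus\{0\}.$$

*Proof.* By Bernstein's theorem, the Lévy measures of Definition 1.1 are the mixtures $\int\mathsf e_b\,d\Lambda(b)$ whose second moment $\int2b^2\,d\Lambda(b)$ is finite. Now apply the Lévy–Khintchine formula, using
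$$\int(e^{i\theta y}-1-i\theta y)\,d\mathsf e_b(y)=-\frac{b^2\theta^2}{1-ib\theta}.\qquad\square$$

We call $\rho$ the *spectral measure* of $X$ and $\Lambda$ its *intensity*. We write $X_\rho$ for the centered variable with spectral measure $\rho$, so that $Y_b=X_{\delta_b}$ in law. The classes $\mathcal B_+$ and $\mathcal B_-$ correspond to measures on $[0,\infty)$ and $(-\infty,0]$. By (3.1), $\mathcal B$ is closed under affine maps and independent sums.

**Lemma 3.2 (Compactness).** *Let $I\subset\mathbb R$ be closed, and let $\mathcal M(I)$ be the set of nonnegative measures on $I$ of mass at most $1$, with the vague topology. Then $\mathcal M(I)$ is compact, and $\rho\mapsto X_\rho$ is continuous in distribution. In particular, $\rho\mapsto\mathbb P(X_\rho\ge x)$ is upper semicontinuous and attains its maximum.*

*Proof.* Compactness is Helly's theorem. For $\theta\ne0$, the integrand in (3.1) is continuous in $b$ and vanishes at infinity. Vague convergence therefore implies convergence of characteristic functions. The last claim follows from the portmanteau theorem. $\square$

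**Lemma 3.3 (Resolvent identity).** *For distinct nonzero $b$ and $c$, of either sign,*
$$\mathsf e_b*\mathsf e_c=\frac{b\,\mathsf e_b-c\,\mathsf e_c}{b-c}.$$

*Proof.* Both sides have Fourier transform $(1-ib\theta)^{-1}(1-ic\theta)^{-1}$. $\square$

## 4. Main Results

For $x>0$, define the *envelopes*
$$U_I(x)=\max_{\rho\in\mathcal M(I)}\mathbb P(X_\rho\ge x).$$
We write $U$, $U_+$ and $U_-$ for the cases $I=\mathbb R$, $[0,\infty)$ and $(-\infty,0]$. Each envelope is nonincreasing. For non-constant $X$, they bound $\mathbb P(X\ge\mu+x\sigma)$ on $\mathcal B$, $\mathcal B_+$ and $\mathcal B_-$, respectively.

### 4.1. Extremal Laws

Our central result, proved in Section 5, identifies the form of every maximizer.

**Theorem 4.1 (Reduction to one atom).** *Let $x>0$, and let $I$ be $\mathbb R$, $[0,\infty)$ or $(-\infty,0]$. Every $\rho\in\mathcal M(I)$ attaining $U_I(x)$ is a unit point mass. Consequently,*
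$$U_I(x)=\max_{b\in I}\mathbb P(Y_b\ge x),\qquad U=\max(U_+,U_-).$$

To evaluate this maximum, let $I_0$ and $I_1$ be the modified Bessel functions, and set
$$W(u)=\frac{uI_0(u)}{I_1(u)},\qquad \kappa(u)=W(u)^2-W(u)-u^2. \tag{4.1}$$
We will see that $\frac12<\kappa(u)<2$ for $u>0$. The remaining theorems and corollaries of this section are proved in Section 6.

**Theorem 4.2 (Evaluation of the envelopes).**

1. *We have $U_+(x)=\bar\Phi(x)$ for $0<x\le1$, and $U_-(x)=\bar\Phi(x)$ for $x\ge1$. In both cases the standard normal law is the only maximizer.*
2. *For $x>1$, we have $U(x)=U_+(x)>\bar\Phi(x)$. The only maximizer is $Y_{1/r}$, where $r$ is the unique positive root of*
$$(x^2-1)r^2-xr=\kappa\Big(\sqrt{r^3(r+2x)}\Big).$$
3. *For $0<x<1$, we have $U(x)=U_-(x)>\bar\Phi(x)$. If $x\le\sqrt{2/3}$, then*
$$U(x)=e^{-2x^2},$$
*and the only maximizer is $Y_{-1/(2x)}$.*

### 4.2. The One-Sigma Rule

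The two ranges in Theorem 4.2(1) meet at $x=1$. This is the only threshold at which the normal law is extremal in all of $\mathcal B$.

**Theorem 4.3 (One-sigma rule).** *Every non-constant $X\in\mathcal B$ satisfies*
$$\mathbb P(X\ge\mu+\sigma)\le\bar\Phi(1),\qquad \mathbb P(X\le\mu-\sigma)\le\bar\Phi(1),$$
*where $\bar\Phi(1)=0.1586\ldots$. Hence*
$$\mathbb P(|X-\mu|<\sigma)\ge\mathbb P(|Z|\le1).$$
*Equality holds in any one of the three inequalities if and only if $X$ is normal.*

The equality case is stable, so a single probability detects asymptotic normality.

**Corollary 4.4 (A one-point criterion).** *Let $X_n\in\mathcal B$ have mean $0$ and variance $1$. Then $X_n\to Z$ in distribution if and only if $\mathbb P(X_n\ge1)\to\bar\Phi(1)$.*

The Poisson example of Section 1 might suggest that (1.1) fails only near lattice laws. In fact, it fails for a classical self-decomposable law with a bounded, unimodal density.

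**Example 4.5 (The Dickman law).** Let $X$ be the driftless nonnegative infinitely divisible variable with Lévy density $1/y$ on $(0,1)$. It is self-decomposable, with $\mu=1$ and $\sigma=2^{-1/2}$. Its density equals $e^{-\gamma}$ on $[0,1]$ and $e^{-\gamma}(1-\log y)$ on $[1,2]$, where $\gamma$ is Euler's constant [13]. Thus
$$\mathbb P(|X-\mu|\le\sigma)=e^{-\gamma}\big(3\sigma-(1+\sigma)\log(1+\sigma)\big)=0.6784\ldots,$$
which violates (1.1).

### 4.3. Sharp Constants

For arbitrary laws, the best constant in each of the next two results is $1$.

**Theorem 4.6 (Chebyshev constant).** *For all $x>0$,*
$$U(x)<\frac{2e^{-2}}{x^2},\qquad 2e^{-2}=0.2706\ldots,$$
*and $x^2U(x)\to2e^{-2}$ as $x\to\infty$.*

**Corollary 4.7 (Median and mean).** *If $M$ is a median of $X\in\mathcal B$, then*
$$|M-\mu|\le\sigma\sqrt{(\log2)/2}=0.5887\ldots\,\sigma,$$
*and the constant is attained. If $X\in\mathcal B_+$, then also $M\le\mu$.*

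## 5. Variations in the Spectral Domain

In this section we prove Theorem 4.1. Fix $x$ and $I$, and let $\rho\in\mathcal M(I)$ be a maximizer, with intensity $\Lambda$. Set
$$S=X_\rho-x,\qquad T=\mathbb P(S\ge0)=U_I(x).$$
We have $T\ge\bar\Phi(x)>0$, because $\delta_0\in\mathcal M(I)$. We also have $T<1$, because $\mathbb ES<0$.

It helps to restate maximality in a scale-invariant form. Suppose $S'\in\mathcal B$ has spectral measure on $I$, mean $m'<0$ and standard deviation $\sigma'$. Then
$$m'+x\sigma'\le0\quad\Longrightarrow\quad\mathbb P(S'\ge0)\le T. \tag{5.1}$$
Indeed, $x(S'-m')/|m'|$ is centered, has spectral measure in $\mathcal M(I)$, and is at least $x$ exactly when $S'\ge0$.

For $b\ne0$, let
$$h(b)=\mathbb P(S+b\eta\ge0)-T,$$
with $\eta$ independent of $S$. Conditioning on $S$ gives
$$h(b)=\begin{cases}\ \ \,\mathbb E\big[e^{S/b};\,S<0\big],&b>0,\\[2pt] -\mathbb E\big[e^{S/b};\,S\ge0\big],&b<0.\end{cases}$$
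So $h$ is bounded and real-analytic on each open half-line. It is strictly positive for $b>0$ and strictly negative for $b<0$.

The function $h$ determines both the first and the second variation.

**Lemma 5.1 (Second-order expansion).** *Let $\alpha$ be a finite signed measure with compact support in $I\setminus\{0\}$, such that $\Lambda+\alpha\ge0$. Let $S_\alpha\in\mathcal B$ have intensity $\Lambda+\alpha$, the same Gaussian component as $S$, and mean $-x+\int b\,d\alpha(b)$. Then $S_\alpha$ has variance $\|\rho\|+2\int b^2\,d\alpha(b)$, and*
$$\mathbb P(S_\alpha\ge0)=T+\int h\,d\alpha+\frac12\iint H(b,c)\,d\alpha(b)\,d\alpha(c)+O(\|\alpha\|^3)$$
*as $\|\alpha\|\to0$. Here, with $k(b)=h(b)/b$,*
$$H(b,c)=bc\,\frac{k(b)-k(c)}{b-c}\quad(b\ne c),\qquad H(b,b)=b^2k'(b). \tag{5.2}$$

*Proof.* The variance is given by Lemma 3.1. Put $A=\int(\mathsf e_b-\delta_0)\,d\alpha(b)$, so that $\|A\|\le2\|\alpha\|$. Comparing Fourier transforms shows that the law of $S_\alpha$ is the law of $S$ convolved with $\sum_{n\ge0}A^{*n}/n!$. This series converges in total variation. Evaluating on $[0,\infty)$ gives the expansion, with
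$$H(b,c)=\mathbb P(S+b\eta+c\eta'\ge0)-T-h(b)-h(c),$$
where $\eta'$ is another independent standard exponential.

For $b\ne c$, Lemma 3.3 gives
$$H(b,c)=\frac{bh(b)-ch(c)}{b-c}-h(b)-h(c)=\frac{ch(b)-bh(c)}{b-c},$$
which is (5.2). The diagonal case follows by letting $c\to b$, since $c\mapsto\mathsf e_c$ is continuous in total variation. $\square$

Next we derive the first-order conditions. The support of $\Lambda$ is always taken in $\mathbb R\setminus\{0\}$, so its points are interior to $I$.

**Lemma 5.2 (Contact conditions).** *We have $\|\rho\|=1$. If $\Lambda\ne0$, then every point of $\operatorname{supp}\Lambda$ is an atom, and there is $\nu>0$ such that*
$$h(b)=\nu(b+xb^2),\qquad H(b,c)=\nu x\,bc\qquad\text{for all }b,c\in\operatorname{supp}\Lambda. \tag{5.3}$$

*Proof.* If $\Lambda=0$, then $X_\rho$ is a centered Gaussian, and $T\ge\bar\Phi(x)$ forces $\|\rho\|=1$. Assume from now on that $\Lambda\ne0$.

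Suppose that $\|\rho\|<1$. Choose a compact set $K$ in one open half-line with $\Lambda(K)>0$. Then $\int_Kh\,d\Lambda\ne0$. For small $t$ of the appropriate sign, $\alpha=t\Lambda|_K$ gives $\mathbb P(S_\alpha\ge0)>T$, while the hypothesis of (5.1) still holds. This is a contradiction, so $\|\rho\|=1$.

Set $\ell(b)=b+xb^2$. Along the family $S_{t\alpha}$, the quantity $m'+x\sigma'$ equals $t\int\ell\,d\alpha+O(t^2)$. Let $\mathcal A$ be the convex cone of finite signed measures $\alpha$, compactly supported in $I\setminus\{0\}$, such that $\Lambda+t\alpha\ge0$ for small $t>0$. By (5.1) and Lemma 5.1, the convex cone
$$\Big\{\Big(\int h\,d\alpha,\ \int\ell\,d\alpha\Big):\alpha\in\mathcal A\Big\}\subset\mathbb R^2$$
does not meet the open quadrant $(0,\infty)\times(-\infty,0)$. Separating the two sets gives $\nu_0,\nu\ge0$, not both zero, with
$$\int(\nu\ell-\nu_0h)\,d\alpha\ge0\qquad\text{for all }\alpha\in\mathcal A.$$
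Take first $\alpha=\delta_b$, and then $\alpha=-\Lambda|_K$ for compact $K\subset I\setminus\{0\}$. By continuity, we find
$$\nu\ell-\nu_0h\ge0\ \text{ on }I\setminus\{0\},\qquad \nu\ell-\nu_0h=0\ \text{ on }\operatorname{supp}\Lambda. \tag{5.4}$$

Since $h$ has no zeros, $\nu>0$. Since $\ell$ changes sign at its only nonzero root, $\nu_0>0$. We normalize $\nu_0=1$.

On each open half-line, $\nu\ell-h$ is analytic and unbounded, so its zeros are isolated. Hence every point of $\operatorname{supp}\Lambda$ is an atom. By (5.4), such a point $b$ is an interior minimum of $\nu\ell-h$ with value zero. Both this function and its derivative therefore vanish at $b$, which means that
$$k(b)=\nu(1+xb),\qquad k'(b)=\nu x.$$
Substituting into (5.2) gives (5.3). $\square$

By (5.3), the Hessian is a positive multiple of the square of the change in the mean. We exploit this by multiplying the mean and the standard deviation of $S$ by the same factor $1+t$, which preserves the hypothesis of (5.1).

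**Lemma 5.3.** *The measure $\Lambda$ has at most one atom.*

*Proof.* Suppose that $b_1\ne b_2$ are atoms. The vectors $(b_1,b_1^2)$ and $(b_2,b_2^2)$ are linearly independent. For each $t$, there is thus a unique signed measure $\alpha$ on $\{b_1,b_2\}$ with
$$\int b\,d\alpha=-xt,\qquad\int b^2\,d\alpha=t+\frac{t^2}2.$$
We have $\|\alpha\|=O(|t|)$, so $\Lambda+\alpha\ge0$ for small $t$. The variable $S_\alpha$ has mean $-x(1+t)$ and variance $(1+t)^2$, so (5.1) applies to it. However, Lemma 5.1 and (5.3) give
$$\begin{aligned}\mathbb P(S_\alpha\ge0)-T&=\nu\Big(-xt+xt+\frac{xt^2}2\Big)+\frac{\nu x}2(xt)^2+O(|t|^3)\\&=\frac{\nu x(1+x^2)}2\,t^2+O(|t|^3).\end{aligned} \tag{5.5}$$
This is positive for small $t\ne0$, a contradiction. $\square$

When there is a Gaussian component, a translation can take the place of the second atom.

**Lemma 5.4.** *If $\Lambda\ne0$, then $\rho(\{0\})=0$.*

*Proof.* Let $b$ be the atom of $\Lambda$, and suppose that $v=\rho(\{0\})>0$. Modify $S$ in three ways: add a constant $d$, change the Gaussian variance to $v+w$, and apply the perturbation $\alpha=a\delta_b$ of Lemma 5.1. Let $\tau(d,w,a)$ be the probability that the resulting variable is nonnegative.

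The value $\tau(d,w,a)$ is the integral of $y\mapsto\Phi\big((y+d)/\sqrt{v+w}\big)$ against a law that is analytic in $a$ for the total variation norm. Hence $\tau$ is smooth near the origin, and $\tau_w=\frac12\tau_{dd}$.

By (5.1), the origin is a local maximum of $\tau$ on the smooth surface
$$g(d,w,a):=-x+d+ab+x\sqrt{1+w+2ab^2}=0.$$
So $\nabla\tau$ is a multiple of $\nabla g=(1,\,x/2,\,b+xb^2)$ at the origin. Since $\tau_a=h(b)=\nu(b+xb^2)\ne0$, the multiplier is $\nu$. Thus, at the origin,
$$\tau_d=\nu,\qquad \tau_{dd}=2\tau_w=\nu x,\qquad \tau_{aa}=H(b,b)=\nu xb^2.$$

For the mixed derivative, put $f(y)=\mathbb P(S+y\ge0)$, a smooth function with bounded derivatives. Then $\tau_a(d,0,0)=\mathbb Ef(d+b\eta)-f(d)$. Integration by parts gives $b\,\mathbb Ef'(b\eta)=\mathbb Ef(b\eta)-f(0)=h(b)$. Therefore
$$\tau_{da}=\mathbb Ef'(b\eta)-f'(0)=\frac{h(b)}b-\nu=\nu xb.$$

Collecting these derivatives, we obtain
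$$\tau(d,0,a)=T+\nu(d+ab+xab^2)+\frac{\nu x}2(d+ab)^2+O\big((|d|+|a|)^3\big).$$
Now choose $d$ and $a$ so that $d+ab=-xt$ and $ab^2=t+t^2/2$. Then $g(d,0,a)=0$, and $\tau(d,0,a)-T$ is given by the right-hand side of (5.5). This again contradicts (5.1). $\square$

*Proof of Theorem 4.1.* By Lemma 5.2, $\|\rho\|=1$. If $\Lambda=0$, then $\rho=\delta_0$. Otherwise, Lemmas 5.2–5.4 show that $\rho=\delta_b$ for some $b\in I\setminus\{0\}$. $\square$

## 6. Bessel Functions and the Poisson–Exponential Family

It remains to maximize over one parameter. We need some properties of the functions in (4.1). The bounds on $\kappa$ belong to the classical theory of Bessel ratios [2, 18], and we include a short proof.

**Lemma 6.1.** *For $u>0$, we have $W(u)>2$, $\ \frac12<\kappa(u)<2$, and $\kappa'(u)<0$. Moreover,*
$$J(u):=\big(W(u)^2-u^2\big)^{3/2}e^{-W(u)}\,\frac{I_1(u)}u<4e^{-2}.$$

*Proof.* Comparing power series term by term gives $uI_0>2I_1$, so $W>2$. The same series give
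$$W=2+\frac{u^2}4+O(u^4),\qquad\kappa=2-\frac{u^2}4+O(u^4).$$
From $I_0'=I_1$ and $(uI_1)'=uI_0$, we obtain
$$uW'=W-\kappa,\qquad u\kappa'=W(1-2\kappa)+3\kappa. \tag{6.1}$$

At a first point where $\kappa=\frac12$, we would have $\kappa'\le0$, whereas (6.1) gives $u\kappa'=\frac32$. So $\kappa>\frac12$ everywhere.

We know that $\kappa'<0$ for small $u>0$. Suppose $u_0$ is the first positive zero of $\kappa'$. Then $\kappa''(u_0)\ge0$. Also $\kappa(u_0)<2<W(u_0)$, so $W'(u_0)>0$. Differentiating (6.1) gives $u_0\kappa''(u_0)=W'(u_0)(1-2\kappa(u_0))<0$, a contradiction. Hence $\kappa'<0$ and $\kappa<2$ on $(0,\infty)$.

Finally, $W^2-u^2=W+\kappa$ and $u\,(\log(I_1/u))'=W-2$. With (6.1), these give
$$u\,(\log J)'=\frac{3(W-W\kappa+\kappa)}{W+\kappa}+\kappa-2=\frac{u\kappa'-\kappa(2-\kappa)}{W+\kappa}<0.$$
Since $J(0+)=4e^{-2}$, the last claim follows. $\square$

For $r>0$ and $\xi\in\mathbb R$, let
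$$G(r,\xi)=\mathbb P(Y_{1/r}\le\xi).$$
The variable $Y_{1/r}$ is supported on $[-r/2,\infty)$. Its only atom is at $-r/2$ and has mass $e^{-r^2/2}$. By Lemma 3.2, $G(r,\xi)\to\Phi(\xi)$ as $r\to\infty$. Since $Y_{-b}=-Y_b$ in law, for $x>0$ we have
$$\mathbb P(Y_{1/r}\ge x)=1-G(r,x),\qquad\mathbb P(Y_{-1/r}\ge x)=G(r,-x). \tag{6.2}$$

**Lemma 6.2.** *Suppose $r+2\xi>0$, and set $s=r(r+\xi)$ and $u=\sqrt{r^3(r+2\xi)}$. Then*
$$\partial_\xi G=r^3e^{-s}\,\frac{I_1(u)}u,\qquad\partial_rG=re^{-s}\,\frac{I_1(u)}u\,\big(s-W(u)\big).$$
*In particular, $\partial_rG$ has the sign of*
$$D(r,\xi)=(\xi^2-1)r^2-\xi r-\kappa(u).$$

*Proof.* Put $\lambda=r^2/2$ and $y=\lambda+\xi r>0$, so that $s=\lambda+y$ and $u=2\sqrt{\lambda y}$. Let $N$ and $N'$ be independent Poisson variables with means $\lambda$ and $y$. A sum of $n$ independent standard exponentials is at most $y$ with probability $\mathbb P(N'\ge n)$. Hence $G=\mathbb P(N'\ge N)$, and
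$$\partial_yG=\mathbb P(N'=N-1)=e^{-s}\,\frac{2\lambda}uI_1(u),\qquad\partial_\lambda G=-\mathbb P(N'=N)=-e^{-s}I_0(u).$$
The two formulas follow by the chain rule. For the last claim, use $s^2-u^2=\xi^2r^2$ to write
$$(s-W)(s+W-1)=s^2-s-u^2-\kappa=D(r,\xi),$$
and note that $s+W-1>0$. $\square$

*Proof of Theorem 4.2.* By Theorem 4.1, we only need to compare the quantities (6.2) with each other and with their common limit $\bar\Phi(x)$.

(1) If $0<x\le1$, then $D(r,x)<0$ for all $r>0$. So $1-G(r,x)$ increases strictly to $\bar\Phi(x)$.

If $x\ge1$, then $G(r,-x)=0$ for $r<2x$, and $G(\cdot,-x)$ is continuous on $[2x,\infty)$. For $r>2x$ we have $D(r,-x)>2x^2-2\ge0$. So $G(r,-x)$ increases strictly to $\bar\Phi(x)$ on $[2x,\infty)$.

(2) Let $x>1$, and put $q(r)=(x^2-1)r^2-xr$. Where $q\le0$, we have $D(r,x)<0$. On the remaining half-line, $q'>0$, $u$ increases with $r$, and $\kappa'<0$. There $\partial_rD>0$, and $D\to\infty$ as $r\to\infty$.

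Thus $D(\cdot,x)$ has exactly one zero, at which it passes from negative to positive. That zero is the unique maximizer of $1-G(\cdot,x)$, and the maximum exceeds the limit $\bar\Phi(x)$. By part (1), $\bar\Phi(x)=U_-(x)$, so $U(x)=U_+(x)$.

(3) Let $0<x<1$. For $r>2x$,
$$D(r,-x)=xr-(1-x^2)r^2-\kappa(u).$$
This is negative for large $r$, so $G(r,-x)$ eventually decreases strictly to $\bar\Phi(x)$. Hence $U_-(x)>\bar\Phi(x)=U_+(x)$.

If $x^2\le2/3$, then for every $r>2x$,
$$D(r,-x)<\frac{x^2}{4(1-x^2)}-\frac12\le0.$$
The maximum is then attained only at $r=2x$, where $G(2x,-x)=e^{-2x^2}$. $\square$

*Proof of Theorem 4.3.* By Theorems 4.1 and 4.2(1), $U(1)=\bar\Phi(1)$, and the only maximizer is $\delta_0$. Apply this to $(X-\mu)/\sigma$ and to $(\mu-X)/\sigma$, and add the two bounds. $\square$

*Proof of Corollary 4.4.* Necessity is clear. For sufficiency, let $\rho$ be any vague limit point of the spectral measures of the $X_n$. Lemma 3.2 gives $\mathbb P(X_\rho\ge1)\ge\bar\Phi(1)=U(1)$, so $\rho=\delta_0$. By the compactness and continuity in Lemma 3.2, $X_n\to Z$ in distribution. $\square$

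*Proof of Theorem 4.6.* For $x\le\sqrt{2/3}$, we have $x^2U(x)=x^2e^{-2x^2}\le(2e)^{-1}<2e^{-2}$. For $\sqrt{2/3}\le x\le1$, the monotonicity of $U$ gives $x^2U(x)\le e^{-4/3}<2e^{-2}$.

For $x>1$, let $r(x)$ be the root in Theorem 4.2(2). It is smooth in $x$, because $\partial_rD>0$ there. At this root, $\partial_rG=0$ and $s=W(u)$, so $x^2r^2=W(u)^2-u^2$. Lemmas 6.1 and 6.2 now give
$$-U'(x)=\partial_\xi G(r(x),x)=\frac{J(u)}{x^3}<\frac{4e^{-2}}{x^3}.$$
Since $U(x)\to0$ by Chebyshev's inequality, integrating from $x$ to $\infty$ gives $U(x)<2e^{-2}x^{-2}$.

For sharpness, take $b=x/2$, so that $\lambda=2/x^2$. Keeping only the event $N=1$ gives
$$U(x)\ge\mathbb P(Y_b\ge x)\ge\lambda e^{-\lambda}e^{-(\lambda+2)}=\frac{2e^{-2}}{x^2}\,e^{-4/x^2}.\qquad\square$$

*Proof of Corollary 4.7.* We may assume $\sigma>0$. Put $x_0=\sqrt{(\log2)/2}$, which is less than $\sqrt{2/3}$. By Theorem 4.2(3) and monotonicity, $U(x)<\frac12$ for $x>x_0$. No median can therefore exceed $\mu+x_0\sigma$. Applying this to $-X$ gives the lower bound. The variable $Y_{-1/(2x_0)}$ has an atom of mass $\frac12$ at $x_0$, so $x_0$ is one of its medians.

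If $X\in\mathcal B_+$, then Theorem 4.2(1) gives $U_+(x)<\frac12$ for every $x>0$. Hence $M\le\mu$. $\square$

## 7. Applications

### 7.1. Classical Families and Their Sums

A *generalized gamma convolution* has Lévy density $k(y)/y$ with $k$ completely monotone. Products of CM functions are CM, so such a law lies in $\mathcal B_+$ whenever its variance is finite. The gamma, inverse Gaussian, log-normal, Pareto and $F$ laws are of this type, as are the Weibull laws of shape at most $1$ [6, Ch. 5]. The Laplace, logistic, Gumbel and Student laws belong to the two-sided version of this class [6, Ch. 7].

Theorem 4.3 thus covers all the continuous families listed in Section 2.1. In particular, it settles the comparison of the $F$-distribution with the normal law posed in [21].

**Corollary 7.1.** *For all real $d_1>0$ and $d_2>4$, the $F$-distribution with $(d_1,d_2)$ degrees of freedom satisfies (1.1) with strict inequality.*

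Theorem 4.3 also applies to every linear combination of independent variables from these families. For example, let $\bar X_n$ be the mean of $n$ independent copies of a non-constant $X\in\mathcal B$. The interval $\bar X_n\pm\sigma/\sqrt n$ then covers $\mu$ with at least its nominal probability for every $n$.

### 7.2. Quadratic Polynomials in Gaussian Variables

After diagonalization, a real polynomial of degree at most two in a Gaussian vector takes the form
$$X=\mu+\sum_j\big(\lambda_j(Z_j^2-1)+a_jZ_j\big),$$
with independent standard normal $Z_j$. With $z=i\theta$, the logarithm of the characteristic function of the $j$th summand is
$$-\frac12\log(1-2\lambda_jz)-\lambda_jz+\frac{a_j^2z^2}{2(1-2\lambda_jz)}=\frac{z^2}2\left(\int_0^{2\lambda_j}\frac{b\,db}{1-bz}+\frac{a_j^2}{1-2\lambda_jz}\right).$$
This has the form (3.1). The spectral measure is $|b|\,db$ on the interval between $0$ and $2\lambda_j$, plus $a_j^2\delta_{2\lambda_j}$. Hence $X\in\mathcal B$, and $X\in\mathcal B_+$ when all $\lambda_j\ge0$.

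**Corollary 7.2.** *Every non-constant polynomial $X$ of degree at most two in a Gaussian vector satisfies $\mathbb P(X\ge\mu+\sigma)\le\bar\Phi(1)$ and (1.1). If the polynomial is convex, then*
$$\mathbb P(X\ge\mu+x\sigma)\le\bar\Phi(x)\quad(0<x\le1),\qquad\mathbb P(X\le\mu-x\sigma)\le\bar\Phi(x)\quad(x\ge1).$$

These bounds do not depend on the dimension, and linear polynomials attain them. The extremal laws $Y_b$ with $b\neq0$ also have a meaning here: they are affine images of the noncentral chi-squared laws with zero degrees of freedom [17].

### 7.3. Signal Delay in RC Trees

Consider a finite rooted tree. Each non-root node $v$ has a capacitance $C_v>0$ to ground and a resistance $R_v>0$ to its parent, and a unit voltage step is applied at the root. By Kirchhoff's laws, the admittances $A_v$ of the subtrees and the transfer function $L_v$ from the root to $v$ satisfy
$$A_v(p)=pC_v+\sum_{w\text{ child of }v}\frac{A_w(p)}{1+R_wA_w(p)},\qquad L_v(p)=\prod_w\frac1{1+R_wA_w(p)}.$$
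The product runs over the non-root nodes on the path from the root to $v$.

Complete Bernstein functions are closed under sums and composition, and include $p/(1+Rp)$ and $\log(1+Rp)$ [16, Ch. 7]. By induction from the leaves, $-\log L_v$ is a complete Bernstein function. It is analytic at $0$ and vanishes there. The step response at $v$ is therefore the distribution function of a law in $\mathcal B_+$, with
$$\mu=-L_v'(0),\qquad\sigma^2=L_v''(0)-\mu^2.$$
Here $\mu$ is the *Elmore delay* [7]. Theorem 4.3 and Corollary 4.7 give the following bounds.

**Corollary 7.3.** *At every non-root node of an RC tree, the time $t_{1/2}$ at which the response reaches $\frac12$ satisfies*
$$\mu-\sigma\sqrt{(\log2)/2}\le t_{1/2}\le\mu.$$
*The response is at most $\bar\Phi(1)$ at time $\mu-\sigma$, and at least $\Phi(1)$ at time $\mu+\sigma$.*

The bound $t_{1/2}\le\mu$ is due to Gupta, Tutuianu and Pileggi [8], who argued from unimodality and positive skewness. For general laws, those two properties do not order the median and the mean [1]. The proof above uses neither.

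## 8. Perspectives and Future Directions

Three questions remain open. The first is to find the largest value of $\mathbb P(|X-\mu|\ge x\sigma)$ on $\mathcal B$ for $x\ne1$. Our variation relies on the scale invariance of a half-line, which an interval does not have.

The second is whether complete monotonicity can be weakened in Theorem 4.3. Example 4.5 shows that a decreasing Lévy density is not enough. We do not know whether monotonicity of some finite higher order suffices.

The third concerns higher moments. Lemma 5.1 does not depend on which moments are constrained. It may therefore lead to sharp tail bounds on $\mathcal B$ when skewness and kurtosis are also prescribed.

## References

1. K. M. Abadir, *The mean-median-mode inequality: counterexamples*, Econometric Theory 21 (2005), 477–482.
2. D. E. Amos, *Computation of modified Bessel functions and their ratios*, Math. Comp. 28 (1974), 239–251.
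3. O. E. Barndorff-Nielsen, M. Maejima and K. Sato,　*Some classes of multivariate infinitely divisible distributions admitting stochastic integral representations*, Bernoulli 12 (2006), 1–33.
4. S. Basu and A. DasGupta, *The mean, median, and mode of unimodal distributions: a characterization*, Theory Probab. Appl. 41 (1997), 210–223.
5. M. E. Bock, P. Diaconis, F. W. Huffer and M. D. Perlman, *Inequalities for linear combinations of gamma random variables*, Canad. J. Statist. 15 (1987), 387–395.
6. L. Bondesson, *Generalized Gamma Convolutions and Related Classes of Distributions and Densities*, Lecture Notes in Statistics 76, Springer, 1992.
7. W. C. Elmore, *The transient response of damped linear networks with particular regard to wideband amplifiers*, J. Appl. Phys. 19 (1948), 55–63.
8. R. Gupta, B. Tutuianu and L. T. Pileggi, *The Elmore delay as a bound for RC trees with generalized input signals*, IEEE Trans. Comput.-Aided Design 16 (1997), 95–104.
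9. E. Hallman, *Extremal bounds for Gaussian trace estimation*, arXiv preprint, 2024.
10. S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.
11. M. Kwaśnicki, *Fluctuation theory for Lévy processes with completely monotone jumps*, Electron. J. Probab. 24 (2019).
12. M. Mercadier and F. Strobel, *A one-sided Vysochanskii–Petunin inequality with financial applications*, European J. Oper. Res. 295 (2021), 374–377.
13. M. D. Penrose and A. R. Wade, *Random minimal directed spanning trees and Dickman-type distributions*, Adv. Appl. Probab. 36 (2004), 691–714.
14. I. Popescu, *A semidefinite programming approach to optimal-moment bounds for convex classes of distributions*, Math. Oper. Res. 30 (2005), 632–657.
15. L. C. G. Rogers, *Wiener–Hopf factorization of diffusions and Lévy processes*, Proc. London Math. Soc. 47 (1983), 177–191.
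16. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., De Gruyter, 2012.
17. A. F. Siegel, *The noncentral chi-squared distribution with zero degrees of freedom and testing for uniformity*, Biometrika 66 (1979), 381–386.
18. H. C. Simpson and S. J. Spector, *Some monotonicity results for ratios of modified Bessel functions*, Quart. Appl. Math. 42 (1984), 95–98.
19. P. Sun, Z.-C. Hu and W. Sun, *The infimum values of two probability functions for the Gamma distribution*, J. Inequal. Appl. (2024).
20. P. Sun, Z.-C. Hu and W. Sun, *Variation comparison between infinitely divisible distributions and the normal distribution*, Statist. Papers 65 (2024).
21. P. Sun, Z.-C. Hu and W. Sun, *Variation comparison between the F-distribution and the normal distribution*, arXiv preprint, 2023.
22. G. J. Székely and N. K. Bakirov, *Extremal probabilities for Gaussian quadratic forms*, Probab. Theory Related Fields 126 (2003), 184–202.
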